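# An elementary proof that profinite completions of limit groups lie in the class 𝒵

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zalesskii and Zapata proved that the profinite completion of a limit group embeds in an iterated profinite extension of centralizers of a free profinite group. We give a short proof by counting edges in finite graphs. It needs no theory of profinite trees, no cohomological dimension and no conjugacy separability. We also give a short proof of the case of Wilton's separability theorem that the argument requires.

## 1. Introduction

A *limit group* is a finitely generated fully residually free group. Let $\mathcal Z_0$ be the class of free profinite groups of finite rank. Let $\mathcal Z_{n+1}$ consist of the amalgamated free profinite products $G\amalg_C A$ with $G\in\mathcal Z_n$ such that:

- **(A1)** $A$ is a free abelian profinite group of finite rank, and $C$ is a proper procyclic direct factor of $A$;
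- **(A2)** $C$ is a closed subgroup of $G$, and $N_G(P)=C$ for every non-trivial procyclic $P\le C$.

The class $\mathcal Z$ consists of the finitely generated closed subgroups of groups in $\bigcup_n\mathcal Z_n$. We reprove the central result of [ZZ], through which its structure theorems apply to limit groups.

**Theorem 1** ([ZZ, Theorem 3.4]). *The profinite completion of a limit group belongs to $\mathcal Z$.*

Call $w\ne1$ a *root* of a group if its centralizer is $\langle w\rangle$. A *tower* of height $0$ is a free group of finite rank. A tower of height $n+1$ is a group
$$\Gamma=\Delta*_Z A,\qquad Z=\langle z\rangle,\qquad A=Z\times B, \tag{1}$$
where $\Delta$ is a tower of height $n$, $z$ is a root of $\Delta$, and $B\ne1$ is free abelian of finite rank. Limit groups embed in towers, and Theorem 1 follows formally from the next two statements. Bars denote closures in $\widehat\Gamma$.

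**Theorem 2.** *Let $u,w$ be roots of a tower $\Gamma$, and let $g\in\widehat\Gamma$ satisfy $g\overline{\langle u\rangle}g^{-1}\cap\overline{\langle w\rangle}\ne1$. Then $g\in\gamma\overline{\langle u\rangle}$ for some $\gamma\in\Gamma$ with $\gamma u\gamma^{-1}=w^{\pm1}$. In particular, $\overline{\langle w\rangle}$ is malnormal in $\widehat\Gamma$.*

**Theorem 3** (Wilton [W]). *Finitely generated subgroups of a tower are closed in its profinite topology.*

### Previous proofs

The main work in [ZZ] is to verify (A2). The proof there uses:

- Wilton's theorems on separability and virtual retractions [W];
- the Chagas–Zalesskii theorem on centralizers in completions of limit groups [CZ];
- the theory of profinite trees, including minimal subtrees, closures of axes, acylindricity and normalizers in amalgams;
- the covering theory of profinite graphs;
- torsion-freeness of the groups in $\mathcal Z$, proved cohomologically.

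Wilton and Zalesskii [WZ, Theorems 3.3 and 4.2] prove related malnormality theorems for hyperbolic and relatively hyperbolic virtually special groups. Their results apply much more widely, but rest on the Haglund–Wise theory of special cube complexes. I know of no simpler published route to Theorem 1.

### What is new

The contribution is the proofs.

Section 3 proves Theorem 2 by applying one crossed homomorphism to the equation $gu^\lambda g^{-1}=w^\mu$ and comparing coefficients. It uses none of the five items above. If one quotes Wilton's theorem, as [ZZ] does, the proof of Theorem 1 ends with Section 4.

Section 5 removes that quotation too. It follows Wilton's strategy of closing up infinite orbits, but uses permutation actions in place of graphs of spaces. It also prescribes the closing lengths independently, which gives the necessary finiteness statement (Lemma 6) in a few lines.

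Several ideas are borrowed. The division into hyperbolic and elliptic cases is as in [ZZ]. For a free group, our crossed homomorphism is the Fox derivative. Its use for computing centralizers is known, as is the device of passing to a deeper quotient to kill an invariant element; see [Y, §1] and its references. Independent lengths are in the spirit of Wise's omnipotence [Wi].

## 2. Preliminaries

Besides basic Bass–Serre theory of discrete groups [S], we quote two results.

**(KM)** *The limit groups are exactly the finitely generated subgroups of towers* ([KM]; also [CG, Theorem 4.2]). See [W, §1] for the reduction to cyclic centralizers. This description is also the starting point of [ZZ]. In particular, towers are residually free.

**(H)** *Finitely generated subgroups of a free group of finite rank are closed in its profinite topology* (M. Hall [H]).

We record three standard observations.

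**(a)** Two non-commuting elements of a tower freely generate a free group, because their images in some free quotient do. Hence $\langle w\rangle$ is malnormal for every root $w$. Also, commuting roots are equal or mutually inverse.

**(b)** No non-trivial element fixes a path of three edges in the Bass–Serre tree of (1). Indeed, two of the edges meet at a coset of $\Delta$, and $Z$ is malnormal in $\Delta$.

**(c)** If all finitely generated subgroups of $\Gamma$ are closed, then $\widehat H\to\widehat\Gamma$ is injective for each such subgroup $H$. Indeed, a finite-index subgroup $H_0\le H$ is closed. Separating it from its finitely many other cosets in $H$ gives a finite-index $N\trianglelefteq\Gamma$ with $H\cap N\le H_0$.

**Lemma 4.** *Let $x,y$ be elements of a tower $\Gamma$, and let $\alpha,\beta\in\widehat{\mathbb Z}$.*

1. *If $x\neq1$, then $\overline{\langle x\rangle}\cong\widehat{\mathbb Z}$, and $x^\alpha\in\Gamma$ implies $\alpha\in\mathbb Z$.*
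2. *If $[x,y]\ne1$, then $x^\alpha y^\beta\in\Gamma$ implies $\alpha,\beta\in\mathbb Z$.*

*Proof.* Pass to a free quotient in which $x$, respectively $[x,y]$, survives. We may thus assume that $\Gamma$ is free. Let $H=\langle x\rangle$, respectively $H=\langle x,y\rangle$; it is free on these generators. By (H) and (c), $\overline H=\widehat H$ and $\overline H\cap\Gamma=H$. Now abelianize $\widehat H$. ∎

## 3. Proof of Theorem 2

We use induction on the height. Put $U=\overline{\langle u\rangle}$ and $W=\overline{\langle w\rangle}$. The hypothesis says that
$$gu^\lambda g^{-1}=w^\mu\ne1\qquad\text{for some }\lambda,\mu\in\widehat{\mathbb Z}. \tag{2}$$

*It suffices to show that $g\in W\Gamma U$.* Indeed, if $g\in W\gamma U$, then $(\gamma u\gamma^{-1})^\lambda=w^\mu$. By Lemma 4(2) and (a), the roots $\gamma u\gamma^{-1}$ and $w$ commute. So $\gamma u\gamma^{-1}=w^{\pm1}$, and $W\gamma U=\gamma U$.

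### The crossed homomorphism

Let $T$ be the Cayley tree if the height is $0$, and the Bass–Serre tree of (1) otherwise. Orient its edges invariantly, and let $E$ be the edge set. Fix a vertex $v$; in positive height, take the one with stabilizer $\Delta$.

Below, $N$ and $M$ denote finite-index normal subgroups of $\Gamma$. The finite graph $N\backslash T$ has edge set $E_N=N\backslash E$, and $\widehat\Gamma$ acts on it through $\Gamma/N$. The compact space $\widehat E=\varprojlim E_N$ is the disjoint union of coset spaces $\widehat\Gamma/\overline{\Gamma_e}$, one for each orbit of edges. Therefore:

> **(∗)** Let $e,e'\in E$, with $\Gamma_e=\langle x\rangle$. If $h\in\widehat\Gamma$ and $he=e'$ in $\widehat E$, then $h=\gamma x^\kappa$, where $\kappa\in\widehat{\mathbb Z}$, $\gamma\in\Gamma$ and $\gamma e=e'$ in $T$.

For $\gamma\in\Gamma$, let $D_N(\gamma)\in\mathbb Z[E_N]$ be the signed sum of the edges on the path from $v$ to $\gamma v$. Then $\gamma\mapsto(D_N(\gamma),\gamma N)$ is a homomorphism into the profinite group $\widehat{\mathbb Z}[E_N]\rtimes\Gamma/N$. So $D_N$ extends continuously to $\widehat\Gamma$, and
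$$D_N(hh')=D_N(h)+hD_N(h'),\qquad \partial D_N(h)=hv-v, \tag{3}$$
where $\partial$ is the boundary map of $N\backslash T$. For $M\le N$, the natural projection takes $D_M$ to $D_N$. On $\overline N$, the map $D_N$ is a homomorphism satisfying $D_N(ghg^{-1})=gD_N(h)$.

### Case 1: $u$ or $w$ is hyperbolic on $T$

By symmetry, assume that $u$ is. Let $e_1,\dots,e_\ell$ be consecutive edges forming one period of its axis, and let $\Gamma_{e_1}=\langle x\rangle$. Since $u$ is a hyperbolic root, either $x=1$ or $[x,u]\ne1$.

No $e_i$ with $i>1$ lies in the closed subset $Ue_1$ of $\widehat E$. Otherwise (∗) gives $u^\alpha=\gamma x^\kappa$ with $\gamma e_1=e_i$. By Lemma 4 the exponents may be taken to be integers. Then $u^\alpha e_1=e_i$ in $T$, which is false.

Hence, for all sufficiently small $N$, no $e_i$ with $i>1$ lies in $\langle u\rangle e_1$ in $E_N$. Put $m=|\Gamma:N|$. The path from $v$ to the axis cancels against its $u^m$-translate in $N\backslash T$, so
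$$D_N(u^m)=\sum_{j=0}^{m-1}u^j(\pm e_1\pm\dots\pm e_\ell).$$
The coefficient of $e_1$ here is a non-zero integer. Raising (2) to the power $m$ and applying $D_N$ gives
$$\lambda\cdot gD_N(u^m)=\mu\cdot D_N(w^m)=\mu\sum_{j=0}^{m-1}w^jD_N(w).$$
Since $\lambda\ne0$ and $\widehat{\mathbb Z}$ is torsion-free, $ge_1$ occurs on the left. So $ge_1\in\langle w\rangle\Phi$ in $E_N$, where $\Phi$ is the finite set of edges between $v$ and $wv$.

This holds for all small $N$, so $ge_1\in W\Phi$ in $\widehat E$. By (∗),
$$g\in W\gamma x^\kappa\qquad\text{for some }\gamma\in\Gamma,\ \kappa\in\widehat{\mathbb Z}.$$
If $x=1$, we are done. *This proves the theorem for free groups.*

If $x\ne1$, choose a homomorphism $f$ onto a free group $F$ with $[f(x),f(u)]\ne1$. By (2) and Lemma 4(1),
$$f(x)^\kappa f(u)^\lambda f(x)^{-\kappa}=f(\gamma^{-1}w\gamma)^\mu\neq1\quad\text{in }\widehat F.$$
Every non-trivial element of $F$ is a power of a root; say $f(u)$ is a power of the root $u_0$. The free case gives $f(x)^\kappa\in F\,\overline{\langle u_0\rangle}$. As $f(x)$ and $u_0$ do not commute, Lemma 4(2) gives $\kappa\in\mathbb Z$. Thus $g\in W\Gamma$.

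### Case 2: $u$ and $w$ are both elliptic

Now $\Gamma$ has the form (1). No root is conjugate into the non-cyclic abelian group $A$. After conjugating $u$ and $w$ in $\Gamma$, and changing $g$ accordingly, we may assume that they are roots of $\Delta$. Moreover, $w$ is not conjugate to $z^{\pm1}$.

Killing $B$ gives a retraction $r:\widehat\Gamma\to\widehat\Delta$, so $\widehat\Delta=\overline\Delta$. By induction it suffices to show that $g\in\overline\Delta$.

The group $W$ acts freely on $\widehat E=\widehat\Gamma/\overline Z$. Indeed, if $W\cap h\overline Zh^{-1}\ne1$, then $W\cap r(h)\overline Zr(h)^{-1}\ne1$. By induction, $w$ would be conjugate to $z^{\pm1}$.

Each $D_M$ vanishes on $\overline\Delta$. Applying (3) to $gu^\lambda=w^\mu g$ therefore gives
$$D_M(g)=w^\mu D_M(g).$$
Choose a prime $p$ and a subgroup $P\cong\mathbb Z_p$ of $\overline{\langle w^\mu\rangle}$. Then every $D_M(g)$ is $P$-invariant.

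Fix $N$, and take $1\neq c\in P\cap\overline N$. As $c$ fixes no point of $\widehat E$, compactness gives $M\le N$ such that $c$ fixes no point of $E_M$. Every cycle of $c$ on $E_M$ then has length divisible by $p$, and maps to a single point of $E_N$. The coefficients of $D_M(g)$ are constant on these cycles. Hence
$$D_N(g)\equiv0\pmod p.$$
By (3), $gv=v$ in $N\backslash T$, that is, $g\in\Delta\overline N$. Since $N$ was arbitrary, $g\in\overline\Delta$. ∎

## 4. Proof of Theorem 1

We show by induction that $\widehat\Gamma\in\mathcal Z_n$ for every tower $\Gamma$ of height $n$. This is clear for $n=0$. For $\Gamma$ as in (1), Lemma 4(1) embeds $\widehat Z$ in $\widehat\Delta$. Comparing homomorphisms to finite groups gives
$$\widehat\Gamma=\widehat\Delta\amalg_{\widehat Z}(\widehat Z\times\widehat B).$$
Condition (A1) is evident. Condition (A2) holds because $\widehat Z$ is abelian and, by Theorem 2, malnormal in $\widehat\Delta$.

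By (KM), a limit group $H$ is a finitely generated subgroup of a tower $\Gamma$. By Theorem 3 and (c), $\widehat H$ is a finitely generated closed subgroup of $\widehat\Gamma$. So $\widehat H\in\mathcal Z$. ∎

## 5. Proof of Theorem 3

In this section $\Gamma$-sets are right $\Gamma$-sets. A $\Gamma$-set is *small* if it has finitely many orbits and finitely generated stabilizers. For a root $w$, a *$w$-line* is an infinite $\langle w\rangle$-orbit.

**Proposition 5.** *Let $\Gamma$ be a tower, $Y$ a small $\Gamma$-set, and $S\subseteq Y$ finite. Let $L_i\subseteq Y$ be a $w_i$-line for $1\le i\le k$. For $i\ne j$, assume that either $\langle w_i\rangle$ and $\langle w_j\rangle$ are not conjugate, or $w_i=w_j$ and $L_i\ne L_j$.*

*Then there is $n_0\geq 1$ such that, for all $n_1,\dots,n_k\ge n_0$, some $\Gamma$-map $f$ from $Y$ to a finite $\Gamma$-set satisfies:*

- *$f$ is injective on $S$;*
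- *$|f(L_i)|=n_i$ for all $i$;*
- *$f(L_i)\ne f(L_j)$ whenever $i\neq j$ and $w_i=w_j$.*

Theorem 3 is the case $k=0$, $Y=H\backslash\Gamma$, $S=\{H,H\gamma\}$, for $\gamma\notin H$. The stabilizer of the point $f(H)$ has finite index, contains $H$, and omits $\gamma$.

**Lemma 6.** *Suppose Proposition 5 holds for $\Delta$. Let $O,O'$ be $z$-lines in a small $\Delta$-set $Y$, and let $\delta\in\Delta\setminus\langle z\rangle$. Then $O\delta\cap O'$ is finite.*

*Proof.* Suppose it is infinite. First assume $O\ne O'$, and take $n_0$ for these two lines. By pigeonhole, there are distinct $y,y'\in O$ with $y'\in y\langle z^{n_0}\rangle$ and $y\delta,y'\delta\in O'$. Write $y'\delta=y\delta z^d$, where $d\neq0$. Choose $f$ with $|f(O)|=n_0$ and $|f(O')|>|d|$. Then $f(y)=f(y')$ but $f(y\delta)\ne f(y'\delta)$, which is impossible.

In general, Proposition 5 applied to $\langle z\rangle\backslash\Delta$ gives a finite $\Delta$-set $R$ and $t\in R$ with $tz=t\ne t\delta$. In the small set $Y\times R$, the $\delta$-translate of the line $O\times\{t\}$ meets $O'\times t\delta\langle z\rangle$ in infinitely many points. The latter set is a finite union of $z$-lines, all different from $O\times\{t\}$. This contradicts the first case. ∎

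### Proof of Proposition 5

The statement is clear for $\Gamma=1$ and $\Gamma=\mathbb Z$. Use induction first on the rank of a free group, and then on the height. We may thus assume that $\Gamma=\Delta*_ZA$ and that the statement holds for $\Delta$. Here either the splitting is (1), or $z=1$ and $A=B=\mathbb Z$. Let $T$ be its Bass–Serre tree.

We may replace a root $w$ and its lines $L$ by $\gamma^{-1}w\gamma$ and the lines $L\gamma$. So assume that each $w_i$ has one of two types:

- *elliptic*: $w_i\in\Delta\cup A$;
- *hyperbolic*: $w_i=\delta_1a_1\cdots\delta_sa_s$, a word of length $\ell_i=2s>0$ with $\delta_j\in\Delta\setminus Z$ and $a_j\in A\setminus Z$.

If $z\ne1$, no $w_i$ is conjugate into $A$. Choose $y_i\in L_i$ and add these points to $S$.

**Step 1: a finite core.** In each orbit of $Y$, choose a base point, with stabilizer $H$ say. Choose finitely many words in $\Delta\cup A$, including words that generate $H$ and words that carry the base point to each point of $S$ in its orbit. Enlarge $S$ to contain the base points and all points visited when these words are read from them.

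Let $\mathcal G$ be the bipartite graph whose vertices are the $\Delta$-orbits and the $A$-orbits of $Y$. Its edges are the $Z$-orbits, with $yZ$ joining $y\Delta$ to $yA$. The component belonging to an orbit $H\backslash\Gamma$ is $H\backslash T$.

Let $K$ be the finite subgraph formed by the edges $yZ$, $y\in S$, and their endpoints. For each component $H\backslash T$, the preimage $T_H$ of $K$ in $T$ is connected. Indeed, it is the union of the $H$-translates of a connected subgraph containing the edge $Z$ and the edge $hZ$ for each chosen generator $h$.

Thus $H$ is the fundamental group of a finite graph of groups with cyclic edge groups. Its vertex groups are finitely generated. To see this, replace each by the subgroup generated by its incident edge groups and by its letters in normal forms of the generators of $H$. This does not change $H$, so by the normal form theorem it does not change the vertex groups. Hence *every $\Delta$-orbit that is a vertex of $K$ is small*. So are the other $\Delta$-orbits, because the $H$-stabilizer of a vertex outside $T_H$ fixes the edge leading towards $T_H$.

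**Step 2: hyperbolic lines leave the core.** For hyperbolic $w_i$, read the periodic word $\cdots w_iw_i\cdots$ through $y_i$, one letter at a time. This gives points $y_{i,j}$, $j\in\mathbb Z$, with $y_{i,m\ell_i}=y_iw_i^m$. Put $e_{i,j}=y_{i,j}Z$. If $y_i=H\gamma$, these edges are the images of the consecutive edges of the axis of $\gamma w_i\gamma^{-1}$. Its two halves, $j\geq0$ and $j\le0$, both start in $T_H$.

*Claim. There is $J\geq1$ such that, for $|j|\ge J$, the edge $e_{i,j}$ has no endpoint in $K$, is a free $Z$-orbit, and differs from $e_{i',j'}$ whenever $(i',j')\ne(i,j)$.*

Suppose a half-axis stays in $T_H$. Then infinitely many $y\in L_i$ have both $y$ and $y\delta_1$ in $SZ$, which is a finite union of $Z$-orbits. This is absurd if $z=1$, and contradicts Lemma 6 otherwise.

So each half-axis leaves $T_H$, and from then on its distance from $T_H$ strictly increases. This distance is $H$-invariant, so distant edges of one half-axis have distinct images in $\mathcal G$. An element of $H$ fixing a distant edge fixes the geodesic from that edge to $T_H$, and is therefore trivial by (b). This gives freeness.

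It remains to show that half-axes $\rho,\rho'$ with different labels $(i,\pm)$, $(i',\pm)$ have only finitely many common edges in $\mathcal G$. Otherwise, elements of $H$ carry arbitrarily distant edges of $\rho$ to edges of $\rho'$. They also match up the geodesics from these edges to $T_H$. By freeness, they are eventually all the same element $h$. So $h\rho$ and $\rho'$ share a ray.

Write $y_{i'}=H\gamma'$. The roots
$$h\gamma w_i^{\pm1}(h\gamma)^{-1}\qquad\text{and}\qquad\gamma'w_{i'}^{\pm1}\gamma'^{-1},$$
with the signs of the labels, both translate outwards along this ray. Their commutator fixes a subray, so it is trivial. By (a), the two roots are equal. The hypothesis now gives $w_i=w_{i'}$, and malnormality gives $h\gamma\in\gamma'\langle w_i\rangle$. Hence $L_i=L_{i'}$, so $i=i'$, and the signs agree. This contradiction proves the Claim.

**Step 3: close the hyperbolic lines.** For hyperbolic $w_i$, fix a multiple $p_i\le-J$ of $\ell_i$, and put $q_i=p_i+n_i\ell_i$. Take $n_0$ large enough that $q_i\ge J$.

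Form $K'$ by adding to $K$ the edges $e_{i,j}$, $p_i<j<q_i$, with their endpoints. Let $Y_\Delta$ be the union of the $\Delta$-orbits that are vertices of $K'$, and define $Y_A$ likewise. Regard $Y_\Delta$ and $Y_A$ as disjoint sets.

Each edge of $K'$ is a $Z$-orbit in both sets; pair its two copies by the identity. By the Claim, the orbits $e_{i,p_i}\subseteq Y_\Delta$ and $e_{i,q_i}\subseteq Y_A$ are free, distinct and not yet paired. Pair them by
$$y_{i,p_i}z^m\longleftrightarrow y_{i,q_i}z^m.$$
We obtain a $Z$-isomorphism $\theta:O_\Delta\to O_A$ between finite unions of $Z$-orbits in $Y_\Delta$ and $Y_A$.

**Step 4: make both sides finite.** For a large integer $n$, we construct equivariant surjections $\varphi:Y_\Delta\to X_\Delta$ and $\psi:Y_A\to X_A$ onto finite sets such that:

1. on $O_\Delta$ and $O_A$, they reduce each infinite $Z$-orbit modulo $z^n$ and make no other identifications;
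2. $\varphi$ is injective on $S'=S\cup\{y_{i,j}:p_i\le j<q_i\}$;
3. the elliptic lines $L_i$ become cycles of length $n_i$, and distinct lines with the same root remain distinct.

We treat each orbit separately. In a $\Delta$-orbit, apply the induction hypothesis to its elliptic lines with root in $\Delta$ and to its $z$-lines in $O_\Delta$. This is allowed because no $w_i$ is conjugate to $z^{\pm1}$. As the finite set, take the points of the orbit that lie in $S'$ or in finite $Z$-orbits of $O_\Delta$. Give the $z$-lines length $n$, larger than the sizes of those finite orbits.

An $A$-orbit is a finitely generated abelian group $A'$. Choose a free abelian subgroup $\Lambda\le A'$ of finite index. If the image of $z$ has infinite order, choose $\Lambda$ to have that image as a basis element. Then $A'\to A'/\Lambda^n$ satisfies condition 1 for all large $n$. The one exception occurs when $z=1$ and the orbit is a line $L_i$ with $w_i\in A$. In that case reduce it modulo $n_i$ instead.

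The elliptic lines lie in vertices of $K$. By the Claim, the data in these vertices do not depend on $n_1,\dots,n_k$. So $n_0$ can be fixed in advance. The integer $n$ is chosen last.

**Step 5: complete to a $\Gamma$-set.** By condition 1, $\theta$ descends to an isomorphism between $Z$-subsets of $X_\Delta$ and $X_A$. Glue the two sets along it.

Every $A$-orbit of $X_A$ contains a glued $Z$-orbit, and $A$ is abelian. So every $Z$-orbit of $X_A$ is isomorphic to one in $X_\Delta$. Along each unglued $Z$-orbit of $X_A$, attach a new copy of $X_\Delta$ by such an isomorphism.

The resulting finite set $X$ is a disjoint union of copies of $X_\Delta$, and it contains $X_A$ as a $Z$-subset. Let $B$ act trivially outside $X_A$. The actions of $B$ and $Z$ commute, so $X$ is a $\Gamma$-set.

We have $\varphi(y)=\psi(y)$ in $X$ whenever $yZ$ is an edge of $K'$. Hence the words of Step 1, read in $X$, follow the images of their paths in $Y$. In particular, the stabilizer of each base point fixes its image. This gives a $\Gamma$-map $f:Y\to X$ that agrees with $\varphi$ on $S$. It is injective on $S$ by condition 2, and treats the elliptic lines correctly by condition 3.

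For hyperbolic $w_i$, we have $\psi(y_{i,q_i})=\varphi(y_{i,p_i})$. So $w_i$ cyclically permutes the $n_i$ points
$$\varphi(y_{i,j}),\qquad p_i\le j<q_i,\quad \ell_i\mid j.$$
They include $f(y_i)$, and therefore form $f(L_i)$. By condition 2 they are distinct, and distinct lines with the same root give disjoint cycles. This proves Proposition 5, and with it Theorem 3. ∎

## References

- **[CG]** C. Champetier and V. Guirardel, *Limit groups as limits of free groups*, Israel J. Math. 146 (2005).
- **[CZ]** S. Chagas and P. Zalesskii, *Limit groups are conjugacy separable*, Internat. J. Algebra Comput. 17 (2007).
- **[H]** M. Hall, Jr., *Coset representations in free groups*, Trans. Amer. Math. Soc. 67 (1949).
- **[KM]** O. Kharlampovich and A. Myasnikov, *Irreducible affine varieties over a free group II*, J. Algebra 200 (1998).
- **[S]** J.-P. Serre, *Trees*, Springer, 1980.
- **[W]** H. Wilton, *Hall's theorem for limit groups*, Geom. Funct. Anal. 18 (2008); arXiv:math/0605546.
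- **[WZ]** H. Wilton and P. Zalesskii, *Distinguishing geometries using finite quotients*, Geom. Topol. 21 (2017); arXiv:1411.5212.
- **[Wi]** D. Wise, *Subgroup separability of graphs of free groups with cyclic edge groups*, Q. J. Math. 51 (2000).
- **[Y]** N. Yamaguchi, *Center-freeness of finite-step solvable groups arising from anabelian geometry*, arXiv:2601.07112.
- **[ZZ]** P. Zalesskii and T. Zapata, *Profinite extensions of centralizers and the profinite completion of limit groups*, arXiv:1711.01500.
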